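\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcounter{stmt}
\newcommand{\st}{\par\medskip\noindent\refstepcounter{stmt}\textbf{\thestmt.}\ }

\begin{document}

\begin{center}
{\large Optimal Metrics for Non-Hermitian Hamiltonians in Fock Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Hamiltonian bilinear in $d$ boson modes, with a diagonalisable coefficient matrix $M$ and real energies, can be made Hermitian by a similarity transformation. The least possible condition number of this transformation in the $n$ particle sector is shown to lie between $K^n$ and $K^{n+\min(n,d)}$, where $K=\sup_t\|e^{-itM}\|$. The metric responsible is explicit and is not in general Gaussian; the best Gaussian transformation can cost almost $K^{2n}$. The correction to the exponent is of the right order for every $n$ and every $d\ge5$. Corresponding results are obtained at exceptional points and for complex energies, where Hermiticity can only be approximate, and also for the $\mathcal C$ operator, for arbitrary statistics, and for Hamiltonians which create pairs.
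\end{abstract}

\section{Introduction}

A Hamiltonian built from products of one creation and one annihilation operator is fixed by a finite matrix. Fairlie and Nuyts \cite{FN} used this to give a solvable illustration of the non-Hermitian quantum mechanics of Bender and Boettcher \cite{BB}. When the matrix is diagonalisable with real eigenvalues, they constructed a normal ordered exponential which carries the Hamiltonian to Hermitian form, together with a metric, a parity and a conjugation. Caliceti, Graffi, Hitrik and Sj\"ostrand \cite{CGHS} treated all elliptic $\mathcal{PT}$ symmetric quadratic Hamiltonians with real spectrum. They proved that such a transformation exists exactly when the classical motion has no Jordan blocks, and Malkov \cite{Mal} has recently weakened their ellipticity assumption. In all this work the transformation is Gaussian, that is, it acts linearly on the creation and annihilation operators.

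Existence, however, says nothing about size. The transformation cannot in general be bounded with a bounded inverse, since the norms of spectral projections may grow exponentially \cite{Vio}. Nor is it unique, and the choice of a good metric is a long-standing question \cite{SGH,KLZ}. We shall look for the transformation with the smallest condition number. This is the constant which appears whenever a norm, or the effect of a perturbation on the energies, is transferred from one description to the other.

Let $K$ be the greatest factor by which the one particle evolution can lengthen a vector. For $n$ bosons in $d$ modes no transformation has condition number below $K^n$. General theory offers two upper bounds. The averaging argument of Sz.-Nagy \cite{Nagy}, whose exponent cannot be lowered in general \cite{Pis}, gives $K^{2n}$. John's ellipsoid theorem, applied to symmetric powers as in \cite{Bar,PJ}, gives $\binom{n+d-1}{n}^{1/2}K^n$. The related estimation of transients by quadratic or polynomial Lyapunov functions is studied in \cite{peak,AKCF}.

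We shall show that $K^{n+d}$ suffices. The lower bound is thus attained up to a factor independent of the number of particles, whereas Gaussian transformations can miss it by an exponentially large factor. The construction also applies when there are Jordan blocks or complex energies, and it determines the exact rate at which a metric must degenerate for the Hamiltonians of \cite{CGHS,Mal}. It combines two known ideas: the extremal norm of Rota and Strang \cite{RS}, and the description of quadratic evolution as a change of weight in a Bargmann space \cite{Sj,AV}. The new step is to take the extremal norm, which is not quadratic, as the weight.

\section{The Cost of a Similarity}

For an invertible matrix $S$ put $c(S)=\|S\|\,\|S^{-1}\|$, and write $\im h=(h-h^\dagger)/2i$. The cost of making a matrix $A$ Hermitian to within a tolerance $\epsilon\ge0$ is
\be
\kappa(A,\epsilon)=\min\bigl\{c(S):\ \|\im(SAS^{-1})\|\le\epsilon\bigr\}.
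\ee
It is taken to be infinite if no such $S$ exists; otherwise the minimum is attained, by compactness. The metric is $G=S^\dagger S$, and $c(S)^2$ is the ratio of its extreme eigenvalues. At $\epsilon=0$ the condition on it is $GA=A^\dagger G$. Differentiating $\|e^{-ith}f\|^2$ shows that
\be\label{diff}
\|\im h\|\le\epsilon\quad\Longleftrightarrow\quad\|e^{-ith}\|\le e^{\epsilon|t|}\ \text{ for all real }t.
\ee

Take now
\be\label{ham}
H=\sum_{i,j=1}^d M_{ij}\,a_i^\dagger a_j,\qquad [a_i,a_j^\dagger]=\delta_{ij}.
\ee
We assume that $\tr M$ is real, as it is whenever the eigenvalues are real or occur in conjugate pairs. Let $N$ be the number operator and $H_n$ the restriction of $H$ to $N=n\ge1$. Define
\be
\kappa_n(\epsilon)=\kappa(H_n,\epsilon),\qquad K_\gamma=\sup_{t\in\mathbb R}e^{-\gamma|t|}\,\|e^{-itM}\|,
\ee
and abbreviate $\kappa_n=\kappa_n(0)$ and $K=K_0$. Then $K$ is finite exactly when $M$ is diagonalisable with real eigenvalues. Also, $K_\gamma$ is finite whenever $\gamma$ exceeds $\gamma_0$, the largest modulus of the imaginary part of an eigenvalue.

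An invertible $d\times d$ matrix $s$ induces the Gaussian transformation $\Gamma(s)$, which acts as $s^{\otimes n}$ on $n$ particles and has norm $\|s\|^n$ there. The normal ordered exponentials of \cite{FN} are of this form, and so is $e^{-itH}=\Gamma(e^{-itM})$. Two elementary facts will be needed.

\st\label{low} \emph{One has $\kappa(A,\epsilon)\ge\sup_te^{-\epsilon|t|}\|e^{-itA}\|$. If $A$ is diagonalisable, then also $\kappa(A,0)\ge\|F(A)\|$ for every function with $|F|\le1$.}

Indeed, with $h=SAS^{-1}$ we have $\|F(A)\|\le c(S)\|F(h)\|$ for any function of $A$. The first claim follows from \eqref{diff} and the second from the spectral theorem.

\st\label{gauss} \emph{The best Gaussian transformation of $H_n$ with tolerance $n\gamma$ costs exactly $\kappa_1(\gamma)^n$. In particular $K^n\le\kappa_n\le\kappa_1^n\le K^{2n}$.}

Indeed, $\Gamma(s)$ costs $c(s)^n$ and replaces $M$ by $sMs^{-1}$. The imaginary part of the resulting Hamiltonian has norm $n\|\im(sMs^{-1})\|$ on $n$ particles. The inequality $\kappa_1\le K^2$ is Sz.-Nagy's: the time average of $e^{itM^\dagger}e^{-itM}$ is a metric lying between $K^{-2}$ and $K^2$.

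\section{Two-mode Case}

The Landau model with imaginary coupling of \cite{FN} has
\be
M=\begin{pmatrix}s_1&-s_4\\ s_4&s_2\end{pmatrix},\qquad \Delta^2=(s_1-s_2)^2-4s_4^2,
\ee
with real entries. Put $A=M-\frac12(s_1+s_2)$, so that $A^2=\Delta^2/4$.

\st\label{two} \emph{For $\Delta>0$ a Gaussian transformation is optimal, and}
\be
\kappa_n=K^n,\qquad K=\frac{|s_1-s_2|+2|s_4|}{\Delta}.
\ee

Indeed, $C=2A/\Delta$ satisfies $C^2=1$, and $e^{-i\pi A/\Delta}=-iC$ gives $K\ge\|C\|$. The singular values of $C$ are $\|C\|^{\pm1}$. Hence the metric $1+C^\dagger C$ has eigenvalues in the ratio $\|C\|^2$, and $\kappa_1\le\|C\|\le K\le\kappa_1$. Computing $\|C\|$ gives the stated value.

\medskip
This is misleading as a guide to the general case. At the exceptional point $\Delta=0$, $s_4\ne0$, the matrix $A$ is nilpotent, with norm $b=2|s_4|$, and a positive tolerance is unavoidable.

\st\label{ep} \emph{At the exceptional point let $0<x=2\gamma/b<1$ and $y=\sqrt{1-x^2}$. Then}
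\be
\kappa_1(\gamma)=\frac1x,\qquad K_\gamma=\frac{(1+y)e^{-y}}{x}<\kappa_1(\gamma).
\ee

Indeed, a nilpotent $2\times2$ matrix is unitarily equivalent to one with a single off-diagonal entry, so its imaginary part has half its norm. Now $\|sAs^{-1}\|\ge b/c(s)$, with equality for suitable diagonal $s$ in that basis. This gives $\kappa_1(\gamma)$. With $\sigma=b|t|/2$ we have $\|1-itA\|=\sigma+\sqrt{1+\sigma^2}$. The product of this with $e^{-x\sigma}$ is greatest at $\sigma=y/x$, which gives $K_\gamma$.

\medskip
The next section shows that the true cost $\kappa_n(n\gamma)$ is of order $K_\gamma^n$. Even in this model, therefore, the Gaussian transformation loses a factor per particle, which tends to $e/2$ as $\gamma\to0$.

\section{Construction of the Metric}

We come to the main result.

\st\label{main} \emph{For every $d\times d$ matrix $M$ with real trace, every $n$ and every $\epsilon\ge0$,}
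\be\label{eqmain}
\sup_t\,e^{-\epsilon|t|}\|e^{-itM}\|^{n}\ \le\ \kappa_n(\epsilon)\ \le\ \sup_t\,e^{-\epsilon|t|}\|e^{-itM}\|^{n+d}.
\ee

The lower bound is statement \ref{low}. For the upper bound put $\gamma=\epsilon/(n+d)$. The right-hand side is then $K_\gamma^{n+d}$, which we may suppose finite.

In the Bargmann representation $a_j^\dagger=z_j$ and $a_j=\partial/\partial z_j$. An $n$ particle state is a homogeneous polynomial $f$ of degree $n$, with
\be
\|f\|^2=\pi^{-d}\int_{\mathbb C^d}|f(z)|^2e^{-|z|^2}\,d^{2d}z .
\ee
It evolves according to
\be\label{flow}
(e^{-itH}f)(z)=f(g_tz),\qquad g_t=e^{-itM^{T}}.
\ee
Here $\|g_t\|=\|e^{-itM}\|$, and $|\det g_t|=1$ because the trace is real. Introduce the norm
\be
\rho(z)=\sup_t\,e^{-\gamma|t|}\,|g_tz| .
\ee
Directly from its definition,
\be\label{rho}
|z|\le\rho(z)\le K_\gamma|z|,\qquad \rho(g_tz)\le e^{\gamma|t|}\rho(z).
\ee
The metric is defined by
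\be\label{metric}
\|f\|_G^2=\langle f|G|f\rangle=\pi^{-d}\int_{\mathbb C^d}|f(z)|^2e^{-\rho(z)^2}\,d^{2d}z .
\ee
Since $\rho(e^{i\theta}z)=\rho(z)$, it commutes with $N$.

For $f$ homogeneous of degree $n$, replacing the norm in the exponent by $r$ times itself multiplies the integral by $r^{-2(n+d)}$. The first pair of inequalities in \eqref{rho} therefore gives
\be\label{sand}
K_\gamma^{-(n+d)}\,\|f\|\le\|f\|_G\le\|f\| .
\ee
The last inequality in \eqref{rho}, followed by the volume preserving substitution $w=g_tz$, gives
\begin{align}
\|e^{-itH}f\|_G^2
&\le\pi^{-d}\int|f(g_tz)|^2\exp\bigl(-e^{-2\gamma|t|}\rho(g_tz)^2\bigr)\,d^{2d}z\nonumber\\
&=\pi^{-d}\int|f(w)|^2\exp\bigl(-e^{-2\gamma|t|}\rho(w)^2\bigr)\,d^{2d}w\nonumber\\
&=e^{2(n+d)\gamma|t|}\,\|f\|_G^2 .
\end{align}
By \eqref{diff}, $S=G^{1/2}$ makes $H_n$ Hermitian to within $(n+d)\gamma=\epsilon$. By \eqref{sand}, $c(S)\le K_\gamma^{n+d}$. This proves \eqref{eqmain}.

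\st\label{cor} \emph{If $M$ is diagonalisable with real eigenvalues, then}
\be\label{real}
K^n\le\kappa_n\le K^{\,n+\min(n,d)} .
\ee
\emph{For any $M$ with real trace and any $\gamma>\gamma_0$, there is a constant $B$ such that for all large $n$}
\be
K_\gamma^n\le\kappa_n(n\gamma)\le B\,K_\gamma^n .
\ee

The first claim combines statements \ref{gauss} and \ref{main}. For the second, \eqref{eqmain} gives the upper bound $K_{\gamma'}^{n+d}$ with $\gamma'=\gamma-d\gamma/(n+d)$. The function $\log K_\gamma$ is a supremum of affine functions of $\gamma$, so it is convex, and hence locally Lipschitz for $\gamma>\gamma_0$. Thus $(n+d)(\log K_{\gamma'}-\log K_\gamma)$ is bounded for large $n$, as required.

\medskip
For $\gamma=0$ the single operator $G$ serves in all sectors, and $K^{-2(N+d)}\le G\le1$. The Hermitian operator $G^{1/2}HG^{-1/2}$ has the same energies as $H$ but need not be bilinear. By statement \ref{low}, the spectral projection of $H_n$ on any set of levels, degenerate or not, has norm at most $K^{n+d}$.

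\section{``Conjugation'' and ``Parity''}

Suppose that $K<\infty$ and $M^\dagger=PMP$, where $P=P^\dagger=P^{-1}$, and put $\mathcal P=\Gamma(P)$. Following \cite{BBJ}, a conjugation for $H_n$ is an operator $\mathcal C$ such that $\mathcal C^2=1$, $[\mathcal C,H_n]=0$ and $\mathcal{PC}$ is positive definite.

\st\label{conj} \emph{The least norm of a conjugation for $H_n$ is $\kappa_n$. It therefore obeys \eqref{real}.}

Indeed, given $\mathcal C$, the operator $G=\mathcal{PC}$ is a metric with $G^{-1}=\mathcal PG\mathcal P$. Hence $c(G^{1/2})=\|G\|=\|\mathcal C\|$.

For the converse we use the geometric mean of positive matrices \cite{PW}. Scale an optimal metric so that $\kappa_n^{-1}\le G\le\kappa_n$. The operator $G^{-1}\mathcal P$ commutes with $H_n$ and is similar to the invertible Hermitian matrix $W=G^{-1/2}\mathcal PG^{-1/2}$. Put
\be
\mathcal C=\operatorname{sign}(G^{-1}\mathcal P)=G^{-1/2}\operatorname{sign}(W)\,G^{1/2}.
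\ee
Then $\mathcal C^2=1$, $[\mathcal C,H_n]=0$, and $X=\mathcal{PC}=G^{1/2}|W|G^{1/2}$ is positive. Moreover
\be
\kappa_n^{-1}X^2\le XG^{-1}X=\mathcal PG^{-1}\mathcal P\le\kappa_n ,
\ee
so that $\|\mathcal C\|=\|X\|\le\kappa_n$. The statement follows.

\medskip
If an antiunitary involution $\Theta$, such as $\mathcal{PT}$, commutes with $H_n$ and $\mathcal P$, one may first replace $G$ by $\frac12(G+\Theta G\Theta)$. The optimal conjugation then commutes with $\Theta$ as well.

When the $d$ eigenvalues of $M$ are rationally independent, Kronecker's theorem puts the one particle conjugation in the closure of $\{e^{-itM}\}$. In that case $K=\kappa_1$, and in the presence of a parity the Gaussian choice is optimal at zero tolerance. We shall now see that this fails at resonance, and that without a parity it fails on an open set.

\section{More Bosonic Modes}

Let $p(t)=\sum_{k=0}^{m-1}p_ke^{-ikt}$ have real non-zero coefficients with $\sum p_k=0$ and $\sum|p_k|=1$, and let $\eta=\max|p(t)|$. Put
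\be
\Omega=\operatorname{diag}(0,1,\dots,m-1),\quad P=\operatorname{diag}(\operatorname{sign}p_k),\quad u_k=|p_k|^{1/2},\quad v=Pu .
\ee
The vectors $u$ and $v$ are orthonormal, and $v^\dagger e^{-it\Omega}u=p(t)$. For $R>1$ define
\be\label{family}
s=1+(R-1)uu^\dagger+(R^{-1}-1)vv^\dagger,\qquad M=s^{-1}\Omega s .
\ee
Since $PsP=s^{-1}$, we have $M^\dagger=PMP$, and the preceding section applies.

\st\label{fam} \emph{The matrix \eqref{family} has $\kappa_1=R^2$ and $K\le R+\max(1,\eta R^2)$.}

Indeed, $c(s)=R^2$. On the other hand $C=s^{-1}Ps=Ps^2$ is a function of $M$ with values $\pm1$ and has norm $R^2$. This gives $\kappa_1$.

To estimate $K$, take unit vectors $\xi$ and $\zeta$, and write
\[
s\xi=R(u^\dagger\xi)u+\xi',\qquad s^{-1}\zeta=R(v^\dagger\zeta)v+\zeta' .
\]
Then $|\xi'|^2\le1-|u^\dagger\xi|^2$ and $|\zeta'|^2\le1-|v^\dagger\zeta|^2$. Expanding $(s^{-1}\zeta)^\dagger e^{-it\Omega}(s\xi)$ into four terms gives
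\be
K\le\left\|\begin{pmatrix}\eta R^2&R\\R&1\end{pmatrix}\right\|\le R+\max(1,\eta R^2).
\ee

\subsection{Three Modes}

Take $(p_0,p_1,p_2)=(1+\sqrt2,\,-2,\,1-\sqrt2)/(2+2\sqrt2)$. Then $\eta=2(\sqrt2-1)<0.83$, because
\be
p(t+\pi)=2(\sqrt2-1)\,e^{-it}\ell(t),\qquad \ell(t)=\cos^2\frac t2+\frac{i\sin t}{\sqrt2},
\ee
and $|\ell|^2=1-\sin^4(t/2)$. For $R=10$ we have $K<93$. Every Gaussian transformation costs at least $100^n$, while \eqref{metric} costs less than $93^{n+3}$. Likewise the Gaussian conjugation $\Gamma(C)$ has norm $100^n$, while statement \ref{conj} supplies one of norm below $93^{n+3}$.

The same example shows that the factor $K^d$ in \eqref{real} cannot be replaced by a function of $d$ alone.

\st \emph{For $d=3$ the ratio $\kappa_n/K^n$ is unbounded as $n$ and $M$ vary.}

Indeed, write $p(t)^n=\sum_kp^{(n)}_ke^{-ikt}$, and choose $F$ of modulus one with $F(k)p^{(n)}_k=|p^{(n)}_k|$. As $R\to\infty$ we have $s/R\to uu^\dagger$ and $s^{-1}/R\to vv^\dagger$. Hence $R^{-2n}\|F(H_n)\|\to\sum_k|p^{(n)}_k|$. By statements \ref{low} and \ref{fam},
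\be
\liminf_{R\to\infty}\frac{\kappa_n}{K^n}\ge\eta^{-n}\sum_k|p^{(n)}_k| .
\ee
The right-hand side is the sum of the moduli of the Fourier coefficients of $\ell^n$. Now $\ell$ is the amplification factor of the Lax--Wendroff scheme at Courant number $1/\sqrt2$. Thom\'ee \cite{Tho} proved that this scheme is unstable in the maximum norm, which means precisely that these sums are unbounded in $n$.

\subsection{Many Modes}

The Rudin--Shapiro polynomials \cite{Rud} are defined by $U_0=V_0=1$ and
\[
U_{j+1}=U_j+w^{2^j}V_j,\qquad V_{j+1}=U_j-w^{2^j}V_j .
\]
They have $m=2^j$ coefficients $\pm1$ and satisfy $|U_j|^2+|V_j|^2=2m$ on $|w|=1$. For odd $j$ we have $V_j(1)=0$. Take $j\ge3$ odd, $p(t)=V_j(e^{-it})/m$ and $R=\sqrt{m/2}$. Then $\eta\le1/R$, and statement \ref{fam} gives
\be\label{rs}
K\le2R,\qquad\kappa_1=R^2\ge K^2/4 .
\ee
For $n\gg m\gg1$ the metric \eqref{metric} thus reduces the best Gaussian cost essentially to its square root. By statement \ref{gauss}, no larger power can ever be gained.

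These examples also show that the exponent in \eqref{real} has the right form.

\st\label{sharp} \emph{There is an absolute constant $\alpha>0$ such that for each $d\ge5$ some $M$ with $1<K<\infty$ satisfies}
\be
\kappa_n\ge K^{\,n+\alpha\min(n,d)}\qquad\text{for all }n .
\ee
\emph{Moreover, for each $\theta<1$ there is an $m$ such that, for each $d\ge m+2$, some such $M$ satisfies $\kappa_n\ge K^{(1+\theta)n}$ for all $n\le(d-2)/m$.}

To see this, let $M_0$ be one of the above $m$ mode matrices. Let $K$ be its amplification and $C$ its conjugation, and write $\|C\|=K^{1+\theta}$. Put $k=\lfloor(d-2)/m\rfloor$ and
\be
M=M_0\oplus mM_0\oplus\dots\oplus m^{k-1}M_0\oplus M'\oplus0 .
\ee
Here $M'$ is a two-mode matrix with eigenvalues $0$ and $m^k$, the same amplification $K$, and an involution $C'$ of norm $K$, as in statement \ref{two}. The amplification of $M$ is again $K$.

Let $r=\min(n,k)$. Consider the invariant subspace with one particle in each of the first $r$ blocks and $n-r$ particles in $M'$. Its energies are
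\[
\sum_{j<r}e_jm^j+e'm^k,\qquad 0\le e_j<m,\quad 0\le e'\le n-r,
\]
and these are all different. On this subspace $C^{\otimes r}\otimes\Gamma(C')$ is therefore a function of $H_n$ with values $\pm1$. Statement \ref{low} gives
\be
\kappa_n\ge K^{(1+\theta)r}K^{n-r}=K^{\,n+\theta\min(n,k)} .
\ee
The three-mode example with $R=10$ has $\theta>0$ and $k\ge d/7$, which proves the first claim. By \eqref{rs}, $\theta\to1$ as $m\to\infty$, which proves the second.

\medskip
The gain over Gaussian transformations is not confined to resonances. The mechanism in the following example is the gap in diagonal scaling bounds known in control theory \cite{Doy}.

\st \emph{Among $8\times8$ matrices with distinct real eigenvalues, $K<\kappa_1$ holds on a non-empty open set.}

Indeed, let $Y\subset\mathbb C^8$ consist of the vectors $(y,-y)$ with
\[
y=(\sqrt2x_1,\ \sqrt2x_2,\ x_1+x_2,\ x_1+ix_2).
\]
Let $v=(1,\dots,1)/\sqrt8$, which is orthogonal to $Y$. Let $s$ equal $R>1$ on $Y$, $R^{-1}$ on $v$, and $1$ on the orthogonal complement of both. Take $M=s^{-1}\Omega s$, with $\Omega$ real and diagonal with distinct entries. Every metric has the form $s\Lambda s$, with $\Lambda$ positive and diagonal.

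The two vectors of $Y$ given by $x=(1,0)$ and $x=(0,1)$ have squared moduli adding up to $2$ in each coordinate. So in one of them $\Lambda$ has normalised expectation at least $\tr\Lambda/8=v^\dagger\Lambda v$. It follows that $\kappa_1\ge R^2$.

For a diagonal unitary $D$, the equality $\|s^{-1}Ds\|=R^2$ would require a non-zero vector of $Y$ with all its components of equal modulus. This would mean $|x_1|=|x_2|$ and $\bar x_1x_2=0$, so there is none. Hence
\[
K\le\max_D\|s^{-1}Ds\|<\kappa_1 .
\]
The last two quantities are independent of $\Omega$ and continuous in the eigenvector matrix, so the inequality survives small perturbations.

\section{Other Statistics}

The evolution of $n$ distinguishable particles has the form $e^{-itH_\pi}=\pi(e^{-itM})$, where $\pi$ is a polynomial representation of $GL(d)$ in which $U(d)$ acts unitarily. The same holds for $n$ bosons or fermions with any number of internal states on which $M$ does not act. Such a representation is an orthogonal sum of irreducible ones, labelled by Young diagrams $\lambda=(\lambda_1,\dots,\lambda_d)$.

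Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of a matrix $g$, and put $\sigma^\lambda(g)=\prod_k\sigma_k^{\lambda_k}$. This is the norm of $g$ in the representation $\lambda$. Let $\delta=(d-1,d-3,\dots,1-d)$.

\st \emph{For each Young diagram and each $\epsilon\ge0$,}
\be\label{young}
\sup_te^{-\epsilon|t|}\sigma^\lambda(g_t)\le\kappa(H_\lambda,\epsilon)\le\sup_te^{-\epsilon|t|}\sigma^{\lambda+\delta}(g_t).
\ee
\emph{Consequently, if $K<\infty$, then for every such $\pi$}
\be\label{allreps}
\sup_t\|e^{-itH_\pi}\|\le\kappa(H_\pi,0)\le K^{\lfloor d^2/2\rfloor}\sup_t\|e^{-itH_\pi}\| .
\ee

Only the upper bounds need proof. We use two standard facts, in which $b$ is any invertible upper triangular matrix and $b^\lambda=\prod_kb_{kk}^{\lambda_k}$.

First, the Borel--Weil theorem realises the representation on the polynomials $f(Z)$ in a $d\times d$ matrix which satisfy $f(Zb)=b^\lambda f(Z)$. The squared norm is $\int_{U(d)}|f(U)|^2dU$, and the evolution is $f(Z)\mapsto f(g_tZ)$. Second, if $F\ge0$ is measurable and $F(Zb)=|b^\delta|^{-2}F(Z)$, then
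\be\label{flag}
\int_{U(d)}F(gU)\,dU=\int_{U(d)}F(U)\,dU\qquad\text{for all }g\in GL(d).
\ee
This is the change of variables formula on the flag manifold \cite[Ch.~I, \S5]{Hel}.

Put $\mu=\lambda+\delta$ and $\mu_{d+1}=0$. With $Z_1,\dots,Z_d$ the columns of $Z$, define
\be
\omega(Z)=\prod_{k=1}^d|Z_1\wedge\dots\wedge Z_k|^{\mu_k-\mu_{k+1}},\qquad
\omega_*(Z)=\sup_te^{-\epsilon|t|}\omega(g_tZ).
\ee
The exponents with $k<d$ are positive, and the last factor is a power of $|\det Z|$. For unitary $U$ it follows that $\omega(U)=1$ and $\omega(gU)\le\sigma^\mu(g)$. Thus $1\le\omega_*(U)\le B$, where $B$ is the right-hand side of \eqref{young}, assumed finite. Furthermore
\[
\omega_*(Zb)=|b^\mu|\,\omega_*(Z),\qquad\omega_*(g_tZ)\le e^{\epsilon|t|}\omega_*(Z).
\]
Now take $\|f\|_G^2=\int|f(U)|^2\omega_*(U)^{-2}dU$, so that $B^{-1}\|f\|\le\|f\|_G\le\|f\|$. Formula \eqref{flag} applies to $F=|f|^2\omega_*^{-2}$ and gives
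\be
\|e^{-itH_\lambda}f\|_G^2\le e^{2\epsilon|t|}\int F(g_tU)\,dU=e^{2\epsilon|t|}\|f\|_G^2 .
\ee
With \eqref{diff} this proves \eqref{young}.

The singular values of $g_t$ lie between $K^{-1}$ and $K$, and $\sum_k|\delta_k|=\lfloor d^2/2\rfloor$. Taking the direct sum of the metrics just constructed, with $\epsilon=0$, gives \eqref{allreps}. In particular $n$ distinguishable particles cost $K^n$ up to a factor independent of $n$, although the best tensor product of one particle transformations costs $\kappa_1^n$.

\section{Extension to Pair Creation}

Let $H$ now be the Weyl quantisation of a complex quadratic form $q$ on $\mathbb R^{2d}$, so that terms $a_ia_j$ and $a_i^\dagger a_j^\dagger$ are allowed. Suppose that $\operatorname{Re}q\ge0$, and that its average over a time interval along the Hamiltonian flow of $\im q$ is positive definite. This includes the elliptic case $\operatorname{Re}q>0$.

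We use the following normal form \cite{Sj,Vio}, stated in \cite[Prop.~2.1 and Lemma~A.1]{Mal}. The operator $H$ is unitarily equivalent to
\be
H=\sum_{i,j}M_{ij}z_i\frac{\partial}{\partial z_j}+\frac12\tr M ,
\ee
acting on the entire functions for which $\|f\|_\Phi^2=\int|f|^2e^{-\Phi}d^{2d}z$ is finite. Here $\Phi$ is a positive definite real quadratic form on $\mathbb C^d$, not necessarily Hermitian, and the polynomials are dense.

We again assume that $\tr M$, which is twice the ground state energy, is real. The operator $N=\sum_jz_j\partial/\partial z_j$ counts the quanta of $H$, and $(L^{-N}f)(z)=f(z/L)$. With $g_t$ as in \eqref{flow}, the amplification is now defined by
\be
K_\gamma^2=\sup_{t,\ z\ne0}e^{-2\gamma|t|}\,\frac{\Phi(g_tz)}{\Phi(z)} .
\ee

\st\label{pair} \emph{Let $\gamma\ge0$ and $L>0$. There exist a scalar product on the polynomials and a constant $\beta>0$ such that}
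\begin{gather}
|\im\langle f,Hf\rangle_G|\le\gamma\operatorname{Re}\langle f,(N+d)f\rangle_G,\label{p1}\\
\beta\,\|L^{-N}f\|_\Phi\le\|f\|_G\le\|f\|_\Phi\label{p2}
\end{gather}
\emph{for all $f$, if and only if $L\ge K_\gamma$. One may then take $\beta=L^{-d}$.}

Put $T_t=\exp\bigl(-itH-\gamma|t|(N+d)\bigr)$ and $A_t=e^{-\gamma|t|}g_t$. Up to a phase,
\[
(T_tf)(z)=e^{-\gamma d|t|}f(A_tz).
\]
The polynomials of bounded degree form finite dimensional invariant spaces. Differentiation therefore shows, as in \eqref{diff}, that \eqref{p1} holds exactly when every $T_t$ is a contraction for $\|\cdot\|_G$.

Suppose first that $L\ge K_\gamma$. Define $\Psi(z)=\sup_t\Phi(A_tz)$ and $\|f\|_G^2=\int|f|^2e^{-\Psi}d^{2d}z$. Then $\Phi\le\Psi\le L^2\Phi$, and rescaling $z$ gives \eqref{p2} with $\beta=L^{-d}$. Moreover $\Psi(A_tz)\le\Psi(z)$, and the real Jacobian of $A_t$ is $e^{-2\gamma d|t|}$. Hence
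\be
\|T_tf\|_G^2\le e^{-2\gamma d|t|}\int|f(A_tz)|^2e^{-\Psi(A_tz)}d^{2d}z=\|f\|_G^2 ,
\ee
which proves \eqref{p1}.

The converse is a variant of the boundedness criterion of Aleman and Viola \cite{AV}. Conditions \eqref{p1} and \eqref{p2} imply
\be\label{bdd}
\beta\,\|L^{-N}T_tf\|_\Phi\le\|f\|_\Phi .
\ee
Write $\Phi$ as a positive Hermitian form plus the real part of a holomorphic quadratic form $h$. Multiplication by $e^{-h/2}$ maps our space isometrically onto an ordinary Bargmann space. The reproducing kernel of that space, and the density of polynomials, give
\be\label{kernel}
\sup_f\frac{|f(z)|^2}{\|f\|_\Phi^2}=c_\Phi\,e^{\Phi(z)},
\ee
where $f$ runs over non-zero polynomials and $c_\Phi>0$ is independent of $z$. Applying \eqref{kernel} to $L^{-N}T_tf$ and using \eqref{bdd}, we find
\be
|f(A_tz/L)|^2\le\beta^{-2}e^{2\gamma d|t|}\,c_\Phi\,e^{\Phi(z)}\|f\|_\Phi^2 .
\ee
Taking the supremum over $f$ shows that, for each $t$, the quadratic form $\Phi(A_tz/L)-\Phi(z)$ is bounded above. It is therefore non-positive, and so $K_\gamma\le L$. The statement is proved.

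\medskip
For $\gamma=0$, condition \eqref{p1} says that $H$ is symmetric. The number $K_0$ is finite exactly when $M$ is diagonalisable with real eigenvalues, which is the criterion of \cite{CGHS,Mal}. In that case the eigenvectors span the polynomials, so $H$ is essentially self-adjoint in the new scalar product. Statement \ref{pair} adds to the criterion the best possible lower bound of the form $\beta L^{-N}$ for a bounded metric, and shows that the critical value of $L$ is attained. For $\gamma>0$ it supplies a sharp substitute in the cases which the criterion excludes. Taking $\Phi=|z|^2$ shows that nothing is gained in this rate by a metric which mixes different particle numbers.

\section{Conclusions}

The least condition number needed to make a bilinear Hamiltonian with real energies Hermitian has been found, up to a factor independent of the number of particles and of their statistics. It is the largest amplification which the evolution itself produces. For bosons it is achieved by replacing the Gaussian weight of the Bargmann representation with one built from an invariant norm. The same device gives the optimal order for the conjugation operator, and the optimal rate at exceptional points and in the presence of pair creation.

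Gaussian transformations are exactly optimal for the unbroken two-mode Landau model. They are exponentially worse than necessary at its exceptional point, and also for three modes with real energies. The correction $\min(n,d)$ to the exponent has been shown to have the right order, and the coefficient $1$ cannot be lowered when $n$ is small compared with $d$. The best coefficient for $n\ge d$ has not been determined, nor has it been decided whether the bounded sequence $\kappa_n/K^n$ always converges.

\end{document}
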